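# Sharp dependence on the molecular diffusivity in Lagrangian computations of effective diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xin and Zhang proved that their splitting scheme computes the effective diffusivity of a space-time periodic flow with error $O(h)$. Their constant depends in an unspecified way on the molecular diffusivity $\kappa$. We prove that the relative error is $O(h/\kappa)$ and that this is sharp. The bound holds at every finite time and needs no periodicity, ergodicity or mixing. For a symmetric scheme we prove an error expansion to all orders, with constants independent of $\kappa$ and of time. It replaces the step restriction $h\ll\kappa$ by $h^p\ll\kappa$ for any $p$.

## 1. Previous results

Consider a passive tracer in an incompressible flow,
$$dX_t=v(t,X_t)\,dt+\sqrt{2\kappa}\,dW_t,\qquad v=v^1+\dots+v^m,\quad \nabla\cdot v^j=0. \tag{1}$$
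Let $\operatorname{Exp}(y)$ be the time-one flow of an autonomous field $y$. Put $t_n=nh$ and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. We study the scheme
$$X_{n+1}=\operatorname{Exp}(hv^m(t_{n+1/2}))\circ\dots\circ\operatorname{Exp}(hv^1(t_{n+1/2}))(X_n)+\sqrt{2\kappa}\,\Delta W_n. \tag{2}$$
When $v^j=v_je_j$ and $\partial_jv_j=0$, this is exactly the scheme of [1].

Such schemes were proposed for small $\kappa$ by Pavliotis, Stuart and Zygalakis [2]. Write $D$ and $D_h$ for the exact and numerical effective diffusivities. The best results known to us are as follows.

* Wang, Xin and Zhang proved $|D_h-D|\le C(\kappa,v)h$ for smooth periodic flows, both steady [3] and time-periodic [1]. The dependence on $\kappa$ is not quantified. Time-quasi-periodic flows are left open in [1].
* Lyu, Wang, Xin and Zhang [4] proved convergence of related schemes for random flows that are Markov in time and have a spectral gap.
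* Zhang, Wang, Xin and Zhang [5] studied steady random flows, including small noise and superdiffusion, through modified equations.
* Second-order estimates for transport coefficients are known for Langevin dynamics [6, 7]. Weak error expansions for a fixed SDE go back to Talay and Tubaro [8].

These results do not determine how small $h$ must be, in terms of $\kappa$, for (2) to be accurate. We answer this question and then show how to relax the restriction.

## 2. New results

### Setting

Let $\mathbb R^d$ act on a probability space $\Omega$ by a jointly measurable, measure-preserving group $\tau_x$. A field is *stationary* if $f(x+y,\omega)=f(x,\tau_y\omega)$. Write $\langle f\rangle=\mathbb Ef(0,\cdot)$ and $\|f\|=\langle|f|^2\rangle^{1/2}$. The norm $\|\cdot\|_\infty$ is the supremum over all variables, with the operator norm for matrices.

We write $F'$ for a spatial Jacobian and $(\operatorname{div}\Psi)_j=\sum_i\partial_i\Psi_{ij}$. For skew $\Psi$ we have $\nabla\cdot(\Psi\nabla f)=(\operatorname{div}\Psi)\cdot\nabla f$.

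The $v^j$ are stationary in $x$, and processes start at $0$. A periodic flow with a uniformly distributed starting point is the case $\Omega=\mathbb T^d$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Period $1$, as in [1], differs only by a rescaling.

Fix a unit vector $\xi$. For $T\in h\mathbb N$, let $V(T)$ and $V_h(T)$ be the variances of the displacement along $\xi$ at time $T$, for (1) and for the scheme. Variances are taken over both $\omega$ and $W$. We measure relative error by
$$\rho(x,y)=\frac{|x-y|}{\sqrt{xy}}=2\sinh\Big(\tfrac12\Big|\log\frac xy\Big|\Big)\ \ge\ \Big|\log\frac xy\Big|.$$

We use three hypotheses, in increasing order of strength.

**(L)** The $v^j$ are bounded, continuous, and uniformly Lipschitz in $x$. Moreover $v(t)=v(0)+\operatorname{div}H(t)$, where each $H(t)$ is bounded, stationary and skew. Put
$$U=\sum_j\|v^j\|_\infty,\qquad L=\sum_j\|(v^j)'\|_\infty,\qquad \varpi(r)=\sup_{|t-s|\le r}\|H(t)-H(s)\|_\infty .$$
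For steady flows one takes $H=0$.

**(S)** For each $j$, $\partial_tv^j=\operatorname{div}H^j$ with $H^j$ stationary and skew. The fields $v^j$, $H^j$ and all their $(t,x)$-derivatives are bounded.

**(P)** $v^j(t,x)=\mathsf v^j(\alpha t,x)$, where $\alpha\in\mathbb R^r$ is arbitrary and $\mathsf v^j$ is smooth on $\mathbb T^r\times\mathbb T^d$ with zero mean in $x$.

Hypothesis (P) contains the setting of [1]. It implies (S), because a periodic, mean-zero, divergence-free field $y$ is the divergence of the skew matrix $\Delta^{-1}(\partial_iy_j-\partial_jy_i)$. Under (P), the limits
$$D=\lim_{T\to\infty}\frac{V(T)}{2T},\qquad D_h=\lim_{T\to\infty}\frac{V_h(T)}{2T}$$
exist and do not depend on the starting point (Lemma 3).

### Statements

**Theorem 1 (explicit bound).** Assume (L). For all $\kappa>0$, $h>0$ and $T\in h\mathbb N$, scheme (2) satisfies
$$\rho\big(V_h(T),V(T)\big)\le\epsilon_h:=2\sinh(2Lh)+e^{4Lh}\,\frac{U^2h/2+\varpi(h/2)}{\kappa}.$$
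In particular, under (P) and for $h,\kappa\le1$,
$$|D_h-D|\le C\,\frac h\kappa\,\sqrt{DD_h}, \tag{3}$$
with $C$ independent of $h$ and $\kappa$.

This contains the main theorem of [1]. It also settles the quasi-periodic case, with no Diophantine condition.

Moreover, $e^{-\epsilon_h}V(T)\le V_h(T)\le e^{\epsilon_h}V(T)$ for all $T\in h\mathbb N$. So for steady bounded Lipschitz random flows, the scheme preserves any superdiffusive growth law up to a constant factor, at every step size.

When $m=2$, define the phase-shifted flow $v[\lambda](t)=v^1(t+\lambda)+v^2(t)$.

**Theorem 2 (sharpness).**

(a) There are a mean-zero trigonometric polynomial $v=(v_1(t,x_2),v_2(t,x_1))$ and constants $c,\kappa_0>0$ such that, for $\xi=e_1$, $\kappa\le\kappa_0$ and $0<h\le\sqrt\kappa$,
$$\sup_{0\le\lambda\le1}\rho\big(D_h(v[\lambda]),D(v[\lambda])\big)\ge c\,\frac h\kappa .$$

(b) Let $v=(0,\ \sin t\sin x_1,\ \sin t\sin x_2)$ and $\xi=e_3$. There are $c,C,N_0>0$ such that, for all $\kappa>0$ and $h=2\pi/N$ with integer $N\ge N_0$,
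$$D\le C\kappa,\qquad D_h\ge c\,h^2/\kappa .$$

Thus, at a fixed step, scheme (2) can report maximal enhancement, of order $1/\kappa$, for a flow whose true diffusivity is $O(\kappa)$.

**Theorem 3 (a correction at no extra cost).** Assume (P) and $m=2$. For $h\le1$ and all $\kappa>0$, $\lambda\in\mathbb R$,
$$\rho\big(D_h(v[\lambda]),\,D(v[\lambda+h/2])\big)\le C\,(h+h^2/\kappa).$$
Taking $\lambda=-h/2$ shows that freezing $v^1$ at $t_n$ instead of $t_{n+1/2}$ improves the factor $h/\kappa$ in (3) to $h+h^2/\kappa$.

A *splitting integrator* $\Phi_{t,s}$ is a finite composition of maps $\operatorname{Exp}(\alpha_is\,v^{j_i}(t+\beta_is))$ with fixed real $\alpha_i,\beta_i$. It has *order* $p\ge1$ if it agrees with the flow of $v$ from $t$ to $t+s$ up to $O(s^{p+1})$. Such integrators exist for every $p$ [9, 10], and they are explicit for all the flows in [1]. Consider the scheme
$$X_{n+1}=\Phi_{t_{n+1/2},\,h/2}\Big(\Phi_{t_n,\,h/2}(X_n)+\sqrt{2\kappa}\,\Delta W_n\Big). \tag{4}$$

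**Theorem 4 (uniform expansion to all orders).** Assume (S), let $\Phi$ have order $p$, and let $q\ge1$. There is $C$, independent of $\kappa,T,h,\xi$, with the following property. For each $\kappa\in(0,1]$, $T>0$ and $\xi$, there are numbers $c_k$, independent of $h$ and with $|c_k|\le C$, such that scheme (4) satisfies
$$\Big|\frac{V_h(T)}{V(T)}-1-\sum_{k=1}^{q-1}c_kh^{2k}\Big|\le C\Big(h^{2q}+\frac{h^p}\kappa\Big)$$
whenever $T/h\in\mathbb N$ and $h^p\le\kappa$. If $\Phi$ is replaced by the exact flow of $v$, the bound holds for all $h\le1$ with $T/h\in\mathbb N$, without the term $h^p/\kappa$.

Take the Richardson weights $\gamma_i=\prod_{l\ne i}i^2/(i^2-l^2)$, where $1\le i,l\le q$. They satisfy $\sum\gamma_i=1$ and $\sum\gamma_ii^{-2k}=0$ for $1\le k<q$. Under (P), cancelling the $c_k$ and then letting $T\to\infty$ gives
$$\Big|\sum_{i=1}^q\gamma_iD_{h/i}-D\Big|\le C\Big(h^{2q}+\frac{h^p}{\kappa}\Big)D .$$
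Hence, for any $\eta>0$, a relative bias $\delta$ needs only $O_\eta((\delta\kappa)^{-\eta})$ steps per unit time. The sharp bound (3) for scheme (2) requires order $(\delta\kappa)^{-1}$.

**Scope.** These results concern discretization bias, not sampling error. Theorem 2 is a worst-case statement and does not say that the computations in [1] are inaccurate. Our hypotheses and schemes differ from those of [4, 5], so we do not claim to contain those results.

**Credit for methods.** Stream matrices and the pairing of a cell problem with its adjoint are classical [11]. So is the link between first integrals and maximal enhancement [12]. Theorem 3 uses the conjugacy between Lie and Strang splitting [10]. The main step here is to realize each scheme exactly as a divergence-form diffusion, and to compare it with (1) by a finite-time identity involving only first derivatives.

## 3. A comparison identity

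Call $(a,b)$ *admissible* if:

* $a$ is symmetric and uniformly positive definite, and $\nabla\cdot b=0$;
* both are stationary, piecewise continuous in $t$, and bounded together with all their $x$-derivatives.

Let $X$ have generator $\mathcal L=\nabla\cdot a\nabla+b\cdot\nabla$, and let $V=\operatorname{Var}(\xi\cdot X_T)$. Define $u=\xi\cdot x+\chi$ and $w=\xi\cdot x+\theta$ by
$$\partial_tu+\nabla\cdot a\nabla u+b\cdot\nabla u=0,\quad \chi(T)=0,$$
$$\partial_tw-\nabla\cdot a\nabla w+b\cdot\nabla w=0,\quad \theta(0)=0 .$$
By standard parabolic theory, there are unique bounded solutions $\chi,\theta$ on $[0,T]$, and all their $x$-derivatives are bounded. By uniqueness they are stationary.

Derivatives of such fields have zero mean. We may therefore integrate by parts inside $\langle\cdot\rangle$, and $\|\nabla u\|^2=1+\|\nabla\chi\|^2$. Unmarked time integrals are over $[0,T]$.

**Lemma 1.** We have
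$$V=\operatorname{Var}\chi(0)+2\int\langle\nabla u\cdot a\nabla u\rangle,\qquad 2\int\langle\nabla w\cdot a\nabla w\rangle\le V. \tag{5}$$
Let $(\tilde a,\tilde b)$ also be admissible, with $\tilde b-b=\operatorname{div}\Psi$ for a bounded stationary skew $\Psi$. Then
$$\tilde V-V=2\int\big\langle\nabla w\cdot(\tilde a-a+\Psi)\nabla\tilde u\big\rangle, \tag{6}$$
$$\rho(\tilde V,V)\le\big\|a^{-1/2}(\tilde a-a+\Psi)\,\tilde a^{-1/2}\big\|_\infty . \tag{7}$$

*Proof.* Since $\langle\mathcal Lf\rangle=0$ for smooth stationary $f$, the backward equation gives $\mathbb Ef(X_t)=\langle f\rangle$. Itô's formula for $u(t,X_t)$ then gives
$$\mu:=\mathbb E\,\xi\cdot X_T=\langle\chi(0)\rangle=\int\langle b\rangle\cdot\xi,$$
$$M:=\mathbb E(\xi\cdot X_T)^2=\|\chi(0)\|^2+2\int\langle\nabla u\cdot a\nabla u\rangle .$$
This proves the first part of (5).

Put $M^*=\|\theta(T)\|^2+2\int\langle\nabla w\cdot a\nabla w\rangle$. Testing the equations for $\tilde u$ and $w$ with $\tilde\chi$ and $\theta$ respectively gives
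$$\tfrac12\tilde M=\int\langle\xi\cdot\tilde a\nabla\tilde u+\tilde\chi\,\tilde b\cdot\xi\rangle,\qquad \tfrac12M^*=\int\langle\xi\cdot a\nabla w-\theta\,b\cdot\xi\rangle .$$
Let $r=\tilde b-b$. Using $\langle b\cdot\nabla(\theta\tilde\chi)\rangle=0$, we compute
$$\begin{aligned}\frac d{dt}\langle\theta\tilde\chi\rangle={}&\langle\nabla w\cdot(\tilde a-a)\nabla\tilde u\rangle+\langle\xi\cdot a\nabla w-\theta\,b\cdot\xi\rangle-\langle\xi\cdot\tilde a\nabla\tilde u+\tilde\chi\,\tilde b\cdot\xi\rangle\\&+\langle\tilde\chi\,r\cdot\xi\rangle-\langle\theta\,r\cdot\nabla\tilde u\rangle .\end{aligned}$$
Since $\Psi$ is skew, the second line equals
$$\langle\xi\cdot\Psi\nabla\tilde u\rangle+\langle\nabla\theta\cdot\Psi\nabla\tilde u\rangle=\langle\nabla w\cdot\Psi\nabla\tilde u\rangle .$$
The product $\theta\tilde\chi$ vanishes at $t=0$ and $t=T$. Hence $\tilde M-M^*$ equals the right side of (6).

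Taking $(\tilde a,\tilde b)=(a,b)$ and $\Psi=0$ shows that $M^*=M$. Since $\langle\theta(T)\rangle=-\mu$, the second part of (5) follows. Since $\langle r\rangle=0$, the two processes have the same mean, which gives (6). Finally, (7) follows from (5), (6) and the Cauchy–Schwarz inequality. ∎

## 4. Schemes as diffusions

For a volume-preserving diffeomorphism $F$, a vector field $z$ and a matrix field $B$, put
$$F_*z=(F'z)\circ F^{-1},\qquad F_*B=(F'BF'^{\,T})\circ F^{-1}.$$
A change of variables in the weak formulation gives
$$\big[\nabla\cdot B\nabla(f\circ F)\big]\circ F^{-1}=\nabla\cdot(F_*B)\nabla f. \tag{8}$$
For skew $B$ this says $F_*\operatorname{div}B=\operatorname{div}F_*B$.

Let $y,z$ be divergence-free. The matrix $z\wedge y=zy^T-yz^T$ has norm at most $|z||y|$, and $\operatorname{div}(z\wedge y)=(z\cdot\nabla)y-(y\cdot\nabla)z$. Differentiating $\operatorname{Exp}(sy)_*z$ in $s$ therefore gives
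$$\operatorname{Exp}(sy)_*z=z+\operatorname{div}\int_0^s\operatorname{Exp}(ry)_*(z\wedge y)\,dr. \tag{9}$$

**Lemma 2.** Let $Z_{n+1}=Q_n(P_n(Z_n)+\sqrt{2\kappa}\,\Delta W_n)$, where $P_n,Q_n$ are compositions of flows of admissible drifts. Let $b$ be an admissible drift whose flow satisfies $\varphi^b_{t_n,t_{n+1}}=Q_n\circ P_n$. On $[t_n,t_{n+1})$ put $R_t=\varphi^b_{t_n,t}\circ P_n^{-1}$. Then $Z_n=Y_{t_n}$, where $Y$ is a diffusion with admissible coefficients $(\kappa R_{t*}I,\ b)$.

*Proof.* On $[t_n,t_{n+1}]$ set
$$Y_t=R_t\big(P_n(Z_n)+\sqrt{2\kappa}(W_t-W_{t_n})\big).$$
Its endpoint values are $Z_n$ and $Z_{n+1}$. Itô's formula, the equation $\partial_tR_t=b\circ R_t$, and (8) with $B=I$ identify its generator. ∎

**Proof of Theorem 1.** Mollifying in $x$ does not increase $U$, $L$ or $\varpi$. At fixed $T$ and $h$, both variances converge as the mollification is removed, by Gronwall's inequality. So we may assume that all $x$-derivatives are bounded.

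Fix $n$ and let $y^j=v^j(t_{n+1/2})$. For $0\le s\le h$ define
$$F^j_s=\operatorname{Exp}(sy^m)\circ\dots\circ\operatorname{Exp}(sy^{j+1}),\qquad F^m_s=\mathrm{id}.$$
The deterministic part of the step is $F^0_h$. The path $s\mapsto F^0_s$ is the flow of the divergence-free drift
$$b(t_n+s)=\sum_j(F^j_s)_*y^j .$$
Telescoping and (9) give
$$\begin{aligned}b(t_n+s)-v(t_{n+1/2})&=\sum_{j<k}(F^k_s)_*\big(\operatorname{Exp}(sy^k)_*y^j-y^j\big)\\&=\operatorname{div}\sum_{j<k}\int_0^s\big(F^k_s\circ\operatorname{Exp}(ry^k)\big)_*(y^j\wedge y^k)\,dr .\end{aligned}$$
Every Jacobian here has norm at most $e^{Lh}$. Adding $H(t_{n+1/2})-H(t)$ to the last matrix, we obtain $b-v=\operatorname{div}\Psi$ with
$$\|\Psi\|_\infty\le e^{2Lh}U^2h/2+\varpi(h/2).$$

Apply Lemma 2 with $P_n=F^0_h$ and $Q_n=\mathrm{id}$. Then $R_t=F^0_s\circ(F^0_h)^{-1}$, so the eigenvalues of $A=R_{t*}I$ lie in $[e^{-4Lh},e^{4Lh}]$. Comparing $(\kappa I,v)$ with $(\kappa A,b)$ by (7) gives
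$$\rho(V_h,V)\le\|A^{1/2}-A^{-1/2}\|_\infty+e^{2Lh}\|\Psi\|_\infty/\kappa\le\epsilon_h .$$
Under (P) we have $\varpi(r)\le Cr$, so (3) follows from the next lemma. ∎

**Lemma 3.** Under (P), the limits $D$ and $D_h$ exist for (1), (2) and (4). They do not depend on the starting law on $\mathbb T^d$. They are unchanged if variances are replaced by second moments.

*Proof.* In this proof only, constants may depend on $\kappa$ and $h$. Sample the process at the times $t_n$ and project it to $\mathbb T^d$. The resulting chain preserves the uniform law. Its transition densities are bounded below uniformly in $n$: this is clear for the schemes, and follows from Aronson's Gaussian lower bound [13] for (1). By Doeblin's argument, the chain mixes in total variation at a geometric rate $\gamma<1$.

Let $\delta_i$ be the $i$-th increment along $\xi$. Its conditional second moment is bounded. Hence, for every starting law,
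$$|\operatorname{Cov}(\delta_i,\delta_{i+k})|\le C\gamma^k,\qquad \operatorname{Cov}(\delta_i,\delta_{i+k})=g_k(\alpha t_i)+O(\gamma^i).$$
Here $g_k\in C(\mathbb T^r)$ is the covariance under the uniform law, as a function of the initial phase.

The Cesàro means of $i\mapsto g_k(\alpha hi)$ converge, by approximation with trigonometric polynomials. Dominated convergence in $k$ now gives the limit and its independence of the starting law.

Finally, flows of mean-zero divergence-free fields have zero mean displacement. So $\mathbb E\delta_i=0$ under the uniform law, and $\mathbb E\delta_i=O(\gamma^i)$ in general. The mean displacement is therefore bounded. ∎

## 5. Higher-order integrators and proof of Theorem 3

**Lemma 4.** Assume (S), and let $\Phi$ be a splitting integrator of order $p$. For $0\le s\le1$,
$$b_s:=(\partial_s\Phi_{t,s})\circ\Phi_{t,s}^{-1}=v(t+s)+\operatorname{div}\Psi_s,$$
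where $\Psi_s$ is stationary and skew, and $\|\nabla^k\Psi_s\|_\infty\le C_ks^p$ for all $k\ge0$, uniformly in $t$.

*Proof.* Write $z_s\simeq\hat z_s$ if $z_s-\hat z_s$ is the divergence of a stationary skew matrix that is bounded with all its $(s,x)$-derivatives, uniformly in $t$.

Consider one factor $\operatorname{Exp}(y_s)$, where $y_s=\alpha_is\,v^{j_i}(t+\beta_is)$. Variation of constants, (9) and (S) give
$$\big(\partial_s\operatorname{Exp}(y_s)\big)\circ\operatorname{Exp}(y_s)^{-1}=\int_0^1\operatorname{Exp}(ry_s)_*\partial_sy_s\,dr\simeq\partial_sy_s\simeq\alpha_iv^{j_i}(t).$$
The field $b_s$ is the sum of these fields, each pushed forward by the later factors. Using (9) again,
$$b_s\simeq\sum_i\alpha_iv^{j_i}(t)=b_0=v(t)\simeq v(t+s).$$
Thus $b_s-v(t+s)=\operatorname{div}\hat\Psi_s$, with all derivatives of $\hat\Psi$ bounded.

Since $\Phi$ has order $p$, the $s$-derivatives of $b_s-v(t+s)$ of orders below $p$ vanish at $s=0$. So the Taylor polynomial of $\hat\Psi_s$ in $s$, of degree $p-1$, has zero divergence. Subtracting it from $\hat\Psi_s$ gives $\Psi_s$. ∎

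**Proof of Theorem 3.** Let $X_n$ be scheme (2) for $v[\lambda]$. Put $\hat v^1(t)=v^1(t+\lambda+h/2)$ and $Z_n=\operatorname{Exp}(\frac h2\hat v^1(t_n))(X_n)$. Then $Z_n$ has the form in Lemma 2, with
$$P_n=\operatorname{Exp}(hv^2(t_{n+1/2}))\circ\operatorname{Exp}(\tfrac h2\hat v^1(t_n)),\qquad Q_n=\operatorname{Exp}(\tfrac h2\hat v^1(t_{n+1})).$$
The map $Q_n\circ P_n$ is one step of Strang splitting for $\hat v^1+v^2=v[\lambda+h/2]$. This integrator is symmetric and consistent, so it has order $2$.

Lemmas 2 and 4 embed $Z_n$ in a diffusion with coefficients $(\kappa A,\ v[\lambda+h/2]+\operatorname{div}\Psi)$. Here $A^{\pm1}=I+O(h)$ and $\Psi=O(h^2)$, uniformly in the shift. Apply (7) and let $T\to\infty$. Since $|Z_n-X_n|\le Uh$, Lemma 3 shows that $Z$ has effective diffusivity $D_h(v[\lambda])$. ∎

## 6. Proof of Theorem 2

### An upper bound

Suppose that $v$ is smooth, $2\pi$-periodic in all variables, and odd in $t$. Let $\varphi_t$ be its flow from time $0$. The paths $\varphi_t(x)$ and $\varphi_{2\pi-t}(x)$ solve the same ODE and agree at $t=\pi$. Hence $\varphi_{2\pi}=\mathrm{id}$, and $\varphi_t$ is periodic in $t$.

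By Itô's formula and (8), the process $\varphi_t^{-1}(X_t)$ has coefficients $(\kappa A,0)$, where $A=(\varphi_t^{-1})_*I$. Both $A$ and $A^{-1}$ are bounded uniformly in time. Comparison with $(\kappa I,0)$ by (7) gives
$$D\le C_0\kappa\qquad\text{for all }\kappa>0. \tag{10}$$

### A lower bound

**Lemma 5.** Let $(a,b)$ be admissible and $2\pi$-periodic in all variables, with effective diffusivity $D$ along $\xi$. Assume
$$\langle b\rangle=0,\qquad |b|+|b'|\le\Lambda,\qquad \Lambda^{-1}\kappa I\le a\le\Lambda\kappa I.$$
Let $P$ be the flow of $b$ from $0$ to $2\pi$. For a smooth periodic $\phi_0$ with $\|\phi_0\|_{C^1}\le\Lambda$, put
$$\nu=\langle\phi_0\,\xi\cdot(P-\mathrm{id})\rangle,\qquad \eta=\|\phi_0\circ P-\phi_0\|.$$
Then $|\nu|\le C(\Lambda)(\kappa+\eta)\sqrt{D/\kappa}$.

*Proof.* Let $\varphi_t$ be the flow of $b$. For $0\le t\le2\pi$ define
$$\phi(t)=\Big[\phi_0+\frac t{2\pi}(\phi_0\circ P-\phi_0)\Big]\circ\varphi_t^{-1}.$$
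Since $\phi(2\pi)=\phi(0)$, this extends periodically in time. It satisfies
$$\|\nabla\phi\|\le C,\qquad \|(\partial_t+b\cdot\nabla)\phi\|\le\eta,\qquad \int_0^{2\pi}\langle\phi\,b\cdot\xi\rangle\,dt=\nu+O(\eta).$$
The equation for $u$ gives
$$\langle\phi\,b\cdot\xi\rangle=-\frac d{dt}\langle\phi\chi\rangle+\langle\chi\,(\partial_t+b\cdot\nabla)\phi\rangle+\langle\nabla\phi\cdot a\nabla u\rangle .$$
We have $\langle\chi\rangle=0$, so Poincaré's inequality gives $\|\chi\|\le\|\nabla u\|$. By (5), $\|\chi(0)\|^2\le V$ and $\int\|\nabla u\|^2\le CV/\kappa$.

Average the identity over $[0,T]$ and let $T\to\infty$. This yields
$$|\nu|\le C\eta+C(\kappa+\eta)\sqrt{D/\kappa}.$$
The first term can be absorbed, because (5) and $\|\nabla u\|\ge1$ give $D\ge\kappa/\Lambda$. ∎

### Proof of (b)

The flow is odd in $t$, so (10) applies.

Let $B_n=h\sum_{k<n}\sin t_{k+1/2}$. Then $B_0=B_N=0$ and $B_n=1-\cos t_n+O(h)$. Over one period, the noise-free scheme is the map $P(x)=(x_1,x_2,x_3+d_h(x_1,x_2))$, where
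$$d_h=\sum_{n<N}(B_{n+1}-B_n)\sin(x_2+B_{n+1}\sin x_1).$$
This is a right-endpoint sum for the integral of $\sin(x_2+B\sin x_1)\,dB$ around a closed path, and that integral is zero. Taylor's formula on each step gives $d_h=h\phi_0+O(h^2)$, where
$$\phi_0=\tfrac12\sin x_1\int_0^{2\pi}\sin^2t\,\cos\big(x_2+(1-\cos t)\sin x_1\big)\,dt .$$
This function is positive for $x_2=0$ and small $x_1>0$, so $\|\phi_0\|>0$. It does not depend on $x_3$, so $\phi_0\circ P=\phi_0$.

Apply Lemma 5 to the diffusion constructed in the proof of Theorem 1. Its hypotheses hold with $\Lambda$ independent of $h$ and $\kappa$. We have $\eta=0$ and $\nu=h\|\phi_0\|^2+O(h^2)$. Therefore $D_h\ge ch^2/\kappa$ for small $h$. ∎

### Proof of (a)

Let $G(t,y)=\sin t\sin y-\sin2t\cos y$ and $g=\partial_yG=\sin t\cos y+\sin 2t\sin y$. Take
$$v^1=\varepsilon\,(g(t,x_2),0),\qquad v^2=\varepsilon\,(0,g(t,x_1)),$$
where $\varepsilon>0$ is a small constant fixed below. Put $F(\lambda)=D(v[\lambda])$. By (10), $F(0)\le C_0\kappa$.

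**Step 1: a lower bound on $F(\lambda)$.** Let $\varphi_t$ be the flow of $v[0]$, and let $P_\lambda$ be the period map of $v[\lambda]$. Since $\varphi_{2\pi}=\mathrm{id}$, variation of constants gives
$$P_\lambda=\mathrm{id}+\lambda z+O(\lambda^2),\qquad z=\int_0^{2\pi}(\varphi_t^{-1})_*\partial_tv^1\,dt .$$
As $\varphi_t$ preserves area, $z=(\partial_2\bar H,-\partial_1\bar H)$, where
$$\bar H(x)=\varepsilon\int_0^{2\pi}(\partial_tG)\big(t,(\varphi_t(x))_2\big)\,dt .$$
Insert $(\varphi_t(x))_2=x_2+\varepsilon\int_0^tg(s,x_1)\,ds+O(\varepsilon^2)$ and integrate by parts in $t$. With errors measured in $C^1$,
$$\bar H=-\varepsilon^2\int_0^{2\pi}g(t,x_1)g(t,x_2)\,dt+O(\varepsilon^3).$$
Thus $\bar H=-\pi\varepsilon^2\Gamma$, where $\Gamma=\cos(x_1-x_2)+O(\varepsilon)$ in $C^1$.

Choose a nonzero smooth $\zeta\ge0$ supported in $(-\frac12,\frac12)$, and set
$$\phi_0=\zeta(\Gamma)\,\mathbf 1_{\{\sin(x_1-x_2)>0\}}.$$
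For small $\varepsilon$ this function is smooth, and $z\cdot\nabla\phi_0=0$. As $\varepsilon\to0$,
$$\langle\phi_0\,\partial_2\Gamma\rangle\to\big\langle\zeta(\cos(x_1-x_2))\,(\sin(x_1-x_2))_+\big\rangle>0.$$
Fix $\varepsilon$ so small that $\langle\phi_0z_1\rangle\ne0$. In Lemma 5 we then have $|\nu|\ge c\lambda$ and $\eta\le C\lambda^2$ for small $\lambda\ge0$. Hence, for small $\kappa$,
$$F(\lambda)\ge c_0\lambda^2/\kappa\qquad(0\le\lambda\le\sqrt\kappa). \tag{11}$$

**Step 2: transfer to the scheme.** For $h\le\sqrt\kappa\le1$, Theorem 3 gives
$$\big|\log D_h(v[\lambda])-\log F(\lambda+h/2)\big|\le C_1(\kappa+h)\frac h\kappa\le2C_1 . \tag{12}$$
Fix $K$ with $e^{-2C_1}c_0K^2/(4C_0)\ge4$.

Suppose first that $h\ge K\kappa$. Then (10)–(12) give $D_h(v)/D(v)\ge4\,(h/(K\kappa))^2\ge4$. So $\rho\ge h/(K\kappa)$ at $\lambda=0$.

Now suppose that $h<K\kappa$. Let $k=\lceil K\kappa/h\rceil\le2K\kappa/h$. For small $\kappa$,
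$$K\kappa/2\le kh/2\le K\kappa\le\sqrt\kappa,$$
so (10) and (11) give $\log F(kh/2)-\log F(0)\ge\log4>1$. Hence some $\lambda=jh/2$ with $0\le j<k$ satisfies
$$\log F(\lambda+h/2)-\log F(\lambda)\ge1/k.$$
For this $\lambda$, (12) gives
$$\rho\big(D_h(v[\lambda]),F(\lambda)\big)\ge\frac h\kappa\Big(\frac1{2K}-C_1(\kappa+h)\Big)\ge\frac{h}{4K\kappa},$$
provided $\kappa_0$ is small enough. ∎

## 7. Proof of Theorem 4

Throughout this section $\kappa,h\le1$ and $V=V(T)$. Constants are independent of $\kappa,h,T,\xi$. The functions $u,w$ are those of Section 3 for $(\kappa I,v)$.

### Step 1: reduction to the exact flow

Let $\varphi_{s,t}$ be the flow of $v$. Let $V_h^{\rm ex}$ be the variance for (4) with this flow in place of $\Phi$. On $[t_n,t_{n+1})$ put $\sigma_h(t)=(t-t_{n+1/2})/h$. By Lemma 2, this scheme has coefficients $(\kappa A^h,v)$, where
$$A^h(t)=\mathsf A(t,h\sigma_h(t)),\qquad \mathsf A(t,r)=(\varphi_{t-r,t})_*I .$$
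Taylor expansion in $r$ gives, for every $N$,
$$A^h=I+\sum_{l=1}^Nh^l\sigma_h^lA_l+O(h^{N+1}). \tag{13}$$
The $A_l(t,x)$ are bounded with all derivatives and do not depend on $h$, $\kappa$ or $T$.

Apply Lemma 4 on each half step, and then Lemma 2. Scheme (4) has coefficients $(\kappa\tilde A,\ v+\operatorname{div}\Psi)$, with $\Psi=O(h^p)$ in $C^2_x$. Gronwall's inequality over half a step gives $\tilde A-A^h=O(h^p)$. By (7),
$$\rho(V_h,V_h^{\rm ex})\le Ch^p/\kappa .$$
For $h^p\le\kappa$ this gives $V_h=(1+O(h^p/\kappa))V_h^{\rm ex}$. It remains to prove the expansion for $V_h^{\rm ex}$.

### Step 2: regularity relative to $V$

Put
$$\mathcal T=\partial_t+v\cdot\nabla,\qquad \mathcal P=\mathcal T+\kappa\Delta,\qquad [g]^2=\kappa\int\|g\|^2 .$$
Consider smooth stationary tensor fields $g$ on $[0,T]$, bounded with all derivatives, which may depend on $\kappa,T,\xi$ but not on $h$. Call $g$ *controlled* if
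$$\big[(\sqrt\kappa\,\nabla)^j\mathcal T^kg\big]\le C_{jk}\sqrt V\qquad\text{for all }j,k\ge0 .$$
We have $\mathcal T\partial_i=\partial_i\mathcal T-(\partial_iv)\cdot\nabla$ and $\kappa\le1$. So controlled fields are preserved by $\mathcal T$, by $\sqrt\kappa\nabla$, and by multiplication by fields that are uniformly bounded with all derivatives.

**Lemma 6.** The fields $\nabla u$ and $\nabla w$ are controlled. If $g$ is controlled and $f$ is the bounded solution of $\mathcal Pf=\kappa\nabla\cdot g$ with $f(T)=0$, then $\nabla f$ is controlled.

*Proof.* Testing the equation with $f$ gives $[\nabla f]\le[g]$.

For $j\ge1$, differentiate the equation $j$ times and test with $\nabla^jf$. Since $\nabla\cdot v=0$, Young's inequality gives
$$\kappa\int\|\nabla^{j+1}f\|^2\le\|\nabla^jf(T)\|^2-\|\nabla^jf(0)\|^2+\kappa\int\|\nabla^jg\|^2+C\sum_{i=1}^j\int\|\nabla^if\|^2 .$$
The boundary contribution is nonpositive. Multiplying by $\kappa^j$ gives
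$$\big[(\sqrt\kappa\nabla)^j\nabla f\big]^2\le\big[(\sqrt\kappa\nabla)^jg\big]^2+C\sum_{i<j}\big[(\sqrt\kappa\nabla)^i\nabla f\big]^2 .$$
Induction on $j$ proves the required bounds for $k=0$. The bounds for all $k$ then follow by induction from
$$\mathcal T\nabla f=-(v')^T\nabla f-\kappa\Delta\nabla f+\kappa\nabla(\nabla\cdot g).$$

The same argument applies to $u$, with $g=0$. The starting bound $[\nabla u]^2\le V/2$ comes from (5). The boundary contribution is again nonpositive, because $\|\nabla u(T)\|=1\le\|\nabla u(0)\|$ and $\nabla^ju(T)=0$ for $j\ge2$. For $w$, reverse time. ∎

### Step 3: expansion in the fast time

Let $\mathcal K$ be the space of polynomials in $\sigma\in[-\frac12,\frac12]$ whose coefficients have the form $\kappa\nabla\cdot g$ with $g$ controlled. Gradients of elements of $\mathcal K$ have controlled coefficients. Also $\mathcal P\mathcal K\subset\mathcal K$, because
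$$\mathcal P(\nabla\cdot g)=\nabla\cdot\big(\mathcal Pg-(g\cdot\nabla)v\big).$$

We construct polynomials $u_k(t,x,\sigma)$ in $\sigma$, starting from $u_0=u$. Write
$$E_k=\mathcal Pu_k+\sum_{l=1}^k\sigma^l\kappa\nabla\cdot(A_l\nabla u_{k-l}).$$
They will have the following properties.

1. $\nabla u_k$ has controlled coefficients, and $u_k(-\sigma)=(-1)^ku_k(\sigma)$.
2. $E_k\in\mathcal K$, and $E_k$ has zero mean in $\sigma$.
3. For $k\ge1$, $\partial_\sigma u_k=-E_{k-1}$. The values $u_k(\pm\frac12)$ agree, and they vanish at $t=T$.

These hold for $k=0$, since $E_0=0$. Suppose that they hold up to $k$, and put $z=-\int_{-1/2}^\sigma E_k$. Then $z\in\mathcal K$ and $z(\pm\frac12)=0$. Since $E_k$ has parity $(-1)^k$ and zero mean, $z$ has parity $(-1)^{k+1}$.

Set $u_{k+1}=z+f$, where $f(t,x)$ solves
$$\mathcal Pf=-\int_{-1/2}^{1/2}\Big(\mathcal Pz+\sum_{l=1}^{k+1}\sigma^l\kappa\nabla\cdot(A_l\nabla u_{k+1-l})\Big)d\sigma,\qquad f(T)=0 .$$
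The integrand lies in $\mathcal K$, so $\nabla f$ is controlled by Lemma 6. The integrand has parity $(-1)^{k+1}$, so $f=0$ when $k+1$ is odd. This proves properties 1–3 for $k+1$.

Now let
$$u^{(N)}=\sum_{k=0}^Nh^ku_k(t,x,\sigma_h(t)).$$
By property 3, this function is continuous in $t$. It equals $\xi\cdot x$ at $t=T$, since $T\in h\mathbb N$. By (13) and property 3, all terms of order below $h^N$ cancel in the equation for $u^{(N)}$, leaving
$$(\mathcal T+\kappa\nabla\cdot A^h\nabla)u^{(N)}=\kappa\nabla\cdot g^h,\qquad [g^h]\le Ch^N\sqrt V .$$
Let $u^h$ be the backward solution of Section 3 for $(\kappa A^h,v)$. Test the equation for $u^h-u^{(N)}$ with that difference. Since $A^h\ge cI$, we obtain
$$\big[\nabla(u^h-u^{(N)})\big]\le Ch^N\sqrt V. \tag{14}$$

### Step 4: expansion of the variance

Insert (13) and (14) into (6). This gives
$$V_h^{\rm ex}-V=\sum_{k=1}^Nh^k\int F_k(t,\sigma_h(t))\,dt+O(h^{N+1}V),$$
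where
$$F_k(t,\sigma)=2\kappa\sum_{l=1}^k\sigma^l\langle\nabla w\cdot A_l\nabla u_{k-l}\rangle .$$
Each $F_k$ is a polynomial in $\sigma$ of parity $(-1)^k$, independent of $h$. Its coefficients are sums of terms $\kappa\langle g_1\cdot g_2\rangle$ with $g_1,g_2$ controlled. Since $\frac d{dt}\langle\,\cdot\,\rangle=\langle\mathcal T\,\cdot\,\rangle$, every coefficient $c(t)$ satisfies
$$\int|\partial_t^ic|\,dt\le C_iV\qquad(i\ge0). \tag{15}$$

Let $F$ be any polynomial of definite parity whose coefficients satisfy (15). Write $F=\bar F(t)+\partial_\sigma J$, where $\bar F$ is the mean in $\sigma$ and $J(t,\pm\frac12)=0$. Integrating $\frac d{dt}J(t,\sigma_h(t))$ over each step gives
$$\int F(t,\sigma_h)\,dt=\int\bar F\,dt-h\int(\partial_tJ)(t,\sigma_h)\,dt .$$
The first term on the right is $O(V)$ and independent of $h$. It vanishes when $F$ is odd. The polynomial $\partial_tJ$ has the opposite parity to $F$, and its coefficients again satisfy (15).

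Apply this identity repeatedly to each $F_k$, with $N=2q$. Only even powers of $h$ survive, so
$$V_h^{\rm ex}=V\Big(1+\sum_{k=1}^{q-1}c_kh^{2k}+O(h^{2q})\Big),$$
with $c_k$ independent of $h$ and $|c_k|\le C$. Together with Step 1, this proves Theorem 4. ∎
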